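\documentclass[a4paper,11pt]{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmz}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\s}{\mathbf s}
\renewcommand{\t}{\mathbf t}
\renewcommand{\d}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title{Extensions of Lie brackets over a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brahic's description of the Weinstein groupoid of a Lie algebroid extension with a complete Ehresmann connection. Along a homotopy in the base, parallel transport turns the extension into a direct product, and the description can be read off the four sides of a square. We also discuss the connecting homomorphism and integrability.
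\end{abstract}

\maketitle

\section*{Introduction}

The groupoid of a Lie algebroid extension is assembled from the paths of its base and the groupoid of its kernel. Brahic \cite{Br} determined exactly how, and the purpose of this note is to simplify his proof.

We start from an extension
$$\K\hookrightarrow A_E\stackrel{\pi}{\twoheadrightarrow}A_B$$
covering a submersion $p:E\to B$, and from a complete Ehresmann connection with curvature $2$-form $\omega$. Parallel transport along an $A_B$-path $a$ is denoted $\Phi^a_{t,s}$, and $\phi_a$ is the induced diffeomorphism between the fibres of $p$ over the two ends of $a$. We write $P(A)$ for the space of $A$-paths and $\G(A)$ for the Weinstein groupoid. The main result on integration in \cite{Br} is its Theorem 4.5:

\begin{thmz}[Brahic]
There is a natural isomorphism of topological groupoids
$$\bigl(P(A_B)\ltimes_B\G(\K)\bigr)/\!\sim\;\;\cong\;\G(A_E).$$
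Here $(a_0,g_0)\sim(a_1,g_1)$ means that some $A_B$-homotopy $f=a\,\d t+b\,\d\epsilon$ from $a_0$ to $a_1$ satisfies $g_1g_0^{-1}=\partial(f,\t(g_0))$, and $\partial(f,x)$ is the class of the $\K$-path
$$\epsilon\longmapsto\Bigl(\int_0^1(\Phi^{a^\epsilon}_{0,s})_*\,\omega(a,b)_{s,\epsilon}\,\d s\Bigr)\bigl(\phi_{a^\epsilon}^{-1}\phi_{a_0}(x)\bigr),\qquad a^\epsilon:=a(\cdot,\epsilon).$$
\end{thmz}

The original proof splits the evolution equation of an $A_E$-homotopy into a horizontal and a vertical part, and transports the vertical part to a single fibre. Its hard step is to differentiate the holonomy with respect to $\epsilon$, which takes a second, auxiliary evolution equation \cite[Proposition 4.3 and Lemma 4.4]{Br}. The same method is followed for coupling Dirac structures in \cite[Section 5]{BF}. We know of no other proof of the general statement.

We transport the whole algebroid rather than the equation. After the generalities of Section \ref{sec:gen}, we show in Section \ref{sec:conn} that the pull-back of $A_E$ along $f$ is the product of $TI^2$ with one fibre of $\K$. This takes two brackets and the Jacobi identity. The holonomy is never differentiated in $\epsilon$, and no evolution equation has to be solved.

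Section \ref{sec:int} contains the proof of the theorem. In the product, an $A_E$-homotopy over $f$ becomes a square in $\K$ whose sides have classes $g_0$, $g_1$, $1$ and $\partial(f,\t(g_0))$. The relation $\sim$ says that this square commutes. We then recover the exact sequence and the integrability criterion of \cite{Br}. A standard fact on the topology of $\G(A)$ is proved in the Appendix.

The product decomposition has many antecedents. Local triviality of complete extensions of a tangent bundle is due to Brahic and Zhu \cite[Theorem 2.1]{BZ}. Frejlich \cite[Proposition 1]{Fr} obtains it from the flow of a horizontal lift, and Proposition \ref{prop:product} below is an explicit form of his argument, proved here from scratch. The formula involved is that of a gauge potential in the axial gauge. Pull-backs of extensions along algebroid morphisms appear in \cite{BFr}. Closest in spirit is the work of Meinrenken \cite{Me}, who uses such trivializations to integrate transitive algebroids. Our contribution is the observation that the trivialization along a homotopy yields Brahic's theorem in full.

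\section{Generalities on Lie algebroids}\label{sec:gen}

All maps are smooth, $I=[0,1]$, and anchors are denoted $\sharp$.

\subsection{Paths and homotopies}
An \textbf{$A$-path} is a Lie algebroid morphism $a\,\d t:TI\to A$. A \textbf{square} in $A$ is a morphism $f=a\,\d t+b\,\d\epsilon:TI^2\to A$. If $\gamma$ is its base map and $\alpha,\beta$ are sections of $A$, depending on $(t,\epsilon)$, which extend $a,b$, then
\begin{equation}\label{eq:MC}
\partial_t\beta-\partial_\epsilon\alpha+[\alpha,\beta]=0\quad\text{at the point }\gamma(t,\epsilon).
\end{equation}
We name the sides of $I^2$ as follows, and regard them as $TI^2$-paths:
$$e_0(t)=(t,0),\quad e_1(t)=(t,1),\quad \lambda(\epsilon)=(0,\epsilon),\quad \rho(\epsilon)=(1,\epsilon).$$
The square $f$ is a \textbf{homotopy} from $f(e_0)$ to $f(e_1)$ when $f(\lambda)$ and $f(\rho)$ are zero paths. We write $\simeq$ for the resulting equivalence relation, which is preserved by morphisms.

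The \textbf{Weinstein groupoid} is $\G(A)=P(A)/\!\simeq$, see \cite[Sections 1 and 2]{CF}. Its units are the classes of the zero paths $0_x$. The product $a_2\cdot a_1$ runs through $a_1$ and then $a_2$, each reparametrized by a fixed cut-off function. Using only smooth paths and homotopies does not change the classes \cite[Lemma 1.5]{CF}. Path spaces carry the $C^r$ topology, for any fixed $0\leq r\leq\infty$, and $\G(A)$ has the quotient topology.

\begin{lem}\label{lem:square}
Let $A$ be a Lie algebroid.
\begin{enumerate}[i)]
\item Every square $f$ in $A$ satisfies $f(\rho)\cdot f(e_0)\simeq f(e_1)\cdot f(\lambda)$.
\item If $k\simeq k'$ in $A$, then $(\rho\cdot e_0,k)\simeq(e_1\cdot\lambda,k')$ in $TI^2\times A$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $I^2$ is convex, there is a homotopy from $\rho\cdot e_0$ to $e_1\cdot\lambda$. Composing it with $f$ gives i), as in \cite[Appendix A]{Br}. Pairing it with a homotopy from $k$ to $k'$ gives ii).
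\end{proof}

\subsection{Extensions}
\begin{defn}
An \textbf{extension} is a fibrewise surjective Lie algebroid morphism $\pi:A_E\to A_B$ over a surjective submersion $p:E\to B$. Its kernel is denoted $\K$.
\end{defn}

The anchor of $\K$ is tangent to the fibres $E_y$ of $p$. Hence each $\K|_{E_y}$ is a Lie algebroid, and every path or square in $\K$ lies in one of them.

If $Q$ is a cube and $f:TQ\to A_B$ is a morphism over $\gamma$, the fibre product
$$f^*A_E:=\{(v,\xi)\in TQ\times A_E:\ f(v)=\pi(\xi)\}$$
is a Lie subalgebroid of $TQ\times A_E$, with base $\{(z,x):\gamma(z)=p(x)\}$, see \cite{HM}. Recall that, in a product $TQ\times A$, the bracket of a vector field $V$ on $Q$ with a $Q$-dependent section of $A$ is the derivative of that section along $V$.

\section{Ehresmann connections}\label{sec:conn}

\begin{defn}
An \textbf{Ehresmann connection} is a linear right inverse $h:p^*A_B\to A_E$ of $\pi$. For $\alpha,\beta\in\Gamma(A_B)$ and $\kappa\in\Gamma(\K)$, we put
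$$\D_\alpha\kappa:=[h(\alpha),\kappa],\qquad \omega(\alpha,\beta):=[h(\alpha),h(\beta)]-h([\alpha,\beta]).$$
\end{defn}

Both expressions are sections of $\K$, because $\pi$ is a morphism. By the Leibniz rule they are $C^\infty(B)$-linear in $\alpha$ and $\beta$. In particular two vectors $a,b\in(A_B)_y$ determine a section $\omega(a,b)$ of $\K|_{E_y}$.

\begin{rem}
Our sign for $\omega$ is that of the bracket formulas in \cite[Section 2.2]{Br}, from which the theorem is derived there. Definition 2.2 of that paper displays the opposite sign.
\end{rem}

\subsection{Parallel transport}
Let $a$ be an $A_B$-path over $\gamma$, and extend it to a time-dependent section $\alpha$. The flow of the derivation $\D_\alpha$ restricts to the \textbf{parallel transport}
$$\Phi^a_{t,s}:\K|_{E_{\gamma(s)}}\to\K|_{E_{\gamma(t)}}.$$
It covers the flow $\phi^a_{t,s}$ of $\sharp h(\alpha)$, and it is characterized by
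\begin{equation}\label{eq:transport}
\partial_t\bigl((\Phi^a_{0,t})_*\kappa\bigr)=(\Phi^a_{0,t})_*\bigl(\partial_t\kappa+\D_\alpha\kappa\bigr)
\end{equation}
for time-dependent sections $\kappa$ of $\K$. It does not depend on the choice of $\alpha$, by $C^\infty(B)$-linearity.

The connection is \textbf{complete} if $\Phi^a_{t,0}$ is defined on all of $\K|_{E_{\gamma(0)}}$, for every $a$ and $t$. We assume this from now on. Applying it to pieces of $a$ and to their reverses shows that all the $\Phi^a_{t,s}$ are globally defined Lie algebroid isomorphisms. We abbreviate $\Phi_a:=\Phi^a_{1,0}$ and $\phi_a:=\phi^a_{1,0}$.

\subsection{Trivialization over a cube}
Let $Q=I\times I^n$, with coordinates $t$ and $\epsilon=(\epsilon_1,\dots,\epsilon_n)$. The main theorem needs only $n=0$ and $n=1$. Consider a morphism
$$f=a\,\d t+\sum_j b_j\,\d\epsilon_j:TQ\to A_B\qquad\text{with }b_j=0\text{ at }t=0.$$
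The paths $a^\epsilon=a(\cdot,\epsilon)$ all start at the same point $y$, and we set $\K_0:=\K|_{E_y}$. Define sections of $\K_0$ by
$$F_j(t,\epsilon):=\int_0^t(\Phi^{a^\epsilon}_{0,s})_*\,\omega(a,b_j)_{s,\epsilon}\,\d s.$$
Let $\Psi:TQ\times\K_0\to A_E$ be the vector bundle map over $(t,\epsilon,x)\mapsto\phi^{a^\epsilon}_{t,0}(x)$ given by
\begin{equation}\label{eq:Psi}
\Psi(\partial_t)=h(a),\qquad \Psi(\partial_{\epsilon_j}+F_j)=h(b_j),\qquad \Psi(\kappa)=\Phi^{a^\epsilon}_{t,0}(\kappa)\quad(\kappa\in\K_0).
\end{equation}

\begin{prop}\label{prop:product}
The map $(\pr,\Psi):TQ\times\K_0\to f^*A_E$ is an isomorphism of Lie algebroids. In particular $\Psi$ is a morphism, and every morphism $U:TQ\to A_E$ with $\pi\circ U=f$ equals $\Psi\circ(\id,k)$ for a unique morphism $k:TQ\to\K_0$.
\end{prop}

\begin{proof}
By completeness, $(\pr,\Psi)$ is an isomorphism of vector bundles. Use it to carry the bracket and anchor of $f^*A_E$ over to $TQ\times\K_0$, and call them $[\ ,\ ]'$ and $\sharp'$. We must show that they are those of the product.

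Extend $a,b_j$ to $Q$-dependent sections $\alpha,\beta_j$ of $A_B$. The sections $\partial_t$ and $\partial_{\epsilon_j}+F_j$ correspond to the restrictions of $\partial_t+h(\alpha)$ and $\partial_{\epsilon_j}+h(\beta_j)$. In $TQ\times A_E$ we have, for any $Q$-dependent section $\kappa$ of $\K$,
\begin{align*}
[\partial_t+h(\alpha),\,\kappa]&=\partial_t\kappa+\D_\alpha\kappa,\\
[\partial_t+h(\alpha),\,\partial_{\epsilon_j}+h(\beta_j)]&=h\bigl(\partial_t\beta_j-\partial_{\epsilon_j}\alpha+[\alpha,\beta_j]\bigr)+\omega(\alpha,\beta_j).
\end{align*}
Over the base of $f^*A_E$, the horizontal term in the second line vanishes by \eqref{eq:MC}. By \eqref{eq:transport} and the definition of $F_j$, the two lines therefore become
$$[\partial_t,\kappa]'=\partial_t\kappa,\qquad[\partial_t,\partial_{\epsilon_j}+F_j]'=\partial_tF_j,$$
where $\kappa$ is now any $Q$-dependent section of $\K_0$. Taking $\kappa=F_j$ and subtracting gives $[\partial_t,\partial_{\epsilon_j}]'=0$. Also $\sharp'\partial_t=\partial_t$, since $\phi^{a^\epsilon}_{t,0}$ is the flow of $\sharp h(\alpha)$. Thus $[\partial_t,\cdot]'$ is differentiation in $t$, as in the product.

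Now let $\sigma,\tau$ be sections of $TI^n\times\K_0$, viewed as independent of $t$. They commute with $\partial_t$. Hence so do $[\sigma,\tau]'$, by the Jacobi identity, and the vector field $\sharp'\sigma$. Both are therefore independent of $t$, and may be computed at $t=0$. There $b_j$ and $F_j$ vanish and the transport is the identity, so that $(\pr,\Psi)$ restricts to the inclusion of the subalgebroid $T(\{0\}\times I^n)\times\K_0$ of $TQ\times A_E$. So $[\sigma,\tau]'$ and $\sharp'\sigma$ are the product bracket and anchor. The Leibniz rule extends this to all sections.

For the last assertion, compose $(\id,U):TQ\to f^*A_E$ with the inverse isomorphism.
\end{proof}

\section{Integration}\label{sec:int}

\subsection{Splitting paths and homotopies}
For $n=0$, Proposition \ref{prop:product} says that each $A_E$-path over an $A_B$-path $a$ has the form
$$u(a,k)(t):=h(a(t))+\Phi^a_{t,0}(k(t))$$
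for a unique $\K$-path $k$ lying over the initial point of $a$. So
$$u:P(A_B)\times_BP(\K)\to P(A_E)$$
is a bijection. It is a homeomorphism, because parallel transport solves an ordinary differential equation whose coefficients depend continuously on $a$. Transport along a concatenation is the composite of the transports, so
\begin{equation}\label{eq:concat}
u(a_2,k_2)\cdot u(a_1,k_1)=u\bigl(a_2\cdot a_1,\ \Phi_{a_1}^{-1}(k_2)\cdot k_1\bigr).
\end{equation}

Next, let $f=a\,\d t+b\,\d\epsilon$ be an $A_B$-homotopy from $a_0$ to $a_1$. We take $n=1$ and write $F$ for $F_1$. Since $b$ vanishes along $\lambda$ and $\rho$, the formulas \eqref{eq:Psi} give, for any $\K_0$-path $k$,
\begin{equation}\label{eq:sides}
\begin{gathered}
\Psi(e_i,k)=u(a_i,k),\qquad\Psi(\lambda,k)=k,\\
\Psi(\rho,k)(\epsilon)=\Phi_{a^\epsilon}\bigl(k(\epsilon)-F(1,\epsilon)\bigr),
\end{gathered}
\end{equation}
where $F(1,\epsilon)$ is evaluated at the base point of $k(\epsilon)$. For $x$ in the base of $\K_0$, set
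$$c_x(\epsilon):=F(1,\epsilon)\bigl(\phi_{a^\epsilon}^{-1}\phi_{a_0}(x)\bigr).$$
This is the curve that appears in the theorem of the Introduction.

\begin{lem}\label{lem:side}
The curve $c_x$ is a $\K_0$-path, and it is the only $\K_0$-path $k$ starting at $x$ for which $\Psi(\rho,k)$ is a zero path.
\end{lem}

\begin{proof}
The path $\Psi(\rho,k)$ starts at $x':=\phi_{a_0}(x)$ exactly when $k$ starts at $x$. As $f(\rho)$ is a zero path, $(\rho,0_{x'})$ is a path in $f^*A_E$. By Proposition \ref{prop:product}, we have $0_{x'}=\Psi(\rho,k)$ for exactly one $\K_0$-path $k$. Comparing base points shows that $k(\epsilon)$ lies over $\phi_{a^\epsilon}^{-1}(x')$, and then \eqref{eq:sides} gives $k=c_x$.
\end{proof}

We may thus define $\partial(f,x):=[c_x]\in\G(\K)$.

\begin{prop}\label{prop:homotopy}
Let $x$ be the end point of $k_0$. Then $u(a_0,k_0)\simeq u(a_1,k_1)$ if and only if $[k_1]=\partial(f,x)[k_0]$ for some homotopy $f$ from $a_0$ to $a_1$.
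\end{prop}

\begin{proof}
Both implications come from the following picture, in which each arrow on the left is paired with the corresponding side of $I^2$:
$$
\vcenter{\xymatrix@C=3.2em{\bullet\ar[r]^{k_1}&\bullet\\ \bullet\ar[u]^{0}\ar[r]_{k_0}&\bullet\ar[u]_{c_x}}}
\qquad\stackrel{\Psi}{\longmapsto}\qquad
\vcenter{\xymatrix@C=4.2em{\bullet\ar[r]^{u(a_1,k_1)}&\bullet\\ \bullet\ar[u]^{0}\ar[r]_{u(a_0,k_0)}&\bullet\ar[u]_{0}}}
$$

Let $U$ be a homotopy from $u(a_0,k_0)$ to $u(a_1,k_1)$. Then $f:=\pi\circ U$ is a homotopy from $a_0$ to $a_1$, and $U=\Psi\circ(\id,k)$ for a square $k$ in $\K_0$. By \eqref{eq:sides} and Lemma \ref{lem:side}, the sides of $k$ are those drawn on the left. Lemma \ref{lem:square} i) gives $c_x\cdot k_0\simeq k_1$.

Conversely, suppose that $c_x\cdot k_0\simeq k_1$ for some $f$. By Lemma \ref{lem:square} ii),
$$(\rho,c_x)\cdot(e_0,k_0)\simeq(e_1,k_1)\cdot(\lambda,0)\quad\text{in }TI^2\times\K_0.$$
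Applying the morphism $\Psi$ gives $0\cdot u(a_0,k_0)\simeq u(a_1,k_1)\cdot0$.
\end{proof}

Let $P(A_B)\ltimes_B\G(\K)$ be the space of pairs $(a,g)$ such that $g$ lies over the initial point of $a$. Such a pair has source $\s(g)$ and target $\phi_a(\t(g))$, and the product is
$$(a_2,g_2)(a_1,g_1)=\bigl(a_2\cdot a_1,\ \Phi_{a_1}^{-1}(g_2)\,g_1\bigr).$$
Write $(a_0,g_0)\sim(a_1,g_1)$ if $g_1g_0^{-1}=\partial(f,\t(g_0))$ for some homotopy $f$ from $a_0$ to $a_1$.

\begin{thm}\label{thm:main}
For an extension with a complete Ehresmann connection, $\sim$ is an equivalence relation, and the map $\Theta(a,[k]):=[u(a,k)]$ induces an isomorphism of topological groupoids
$$\bigl(P(A_B)\ltimes_B\G(\K)\bigr)/\!\sim\;\;\longrightarrow\;\G(A_E).$$
\end{thm}

\begin{proof}
For a homotopy with $b=0$ we have $F=0$, so $\partial(f,x)$ is a unit. Proposition \ref{prop:homotopy} then shows that $\Theta$ is well defined. It also shows that two pairs have the same image exactly when they are related by $\sim$. The map $\Theta$ is onto because $u$ is. It preserves source and target, and it preserves products by \eqref{eq:concat}.

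Since $u$ is a homeomorphism, the composite
$$P(A_B)\times_BP(\K)\longrightarrow P(A_B)\ltimes_B\G(\K)\stackrel{\Theta}{\longrightarrow}\G(A_E)$$
is a quotient map. The first arrow is a continuous open surjection, being a base change of $P(\K)\to\G(\K)$ (Lemma \ref{lem:open}). Hence $\Theta$ is a quotient map as well.
\end{proof}

\begin{rem}
One may equally take $A_B$-paths up to reparametrization, as in \cite{Br}. Indeed, a reparametrization is realized by a homotopy in which $a$ and $b$ are linearly dependent, so that $F=0$.
\end{rem}

\subsection{The monodromy groupoid}
The inclusion of $\K$ and the projection $\pi$ induce groupoid morphisms $\tilde\iota$ and $\tilde\pi$. They satisfy
$$\tilde\iota(g)=\Theta(0,g),\qquad\tilde\pi(\Theta(a,g))=[a].$$
The \textbf{monodromy groupoid} is $\M:=\ker\tilde\iota$.

A \textbf{sphere} is a homotopy from a zero path to itself. Two spheres are homotopic if they are the faces $\epsilon_2=0,1$ of a morphism $T(I\times I^2)\to A_B$ that vanishes on the tangent bundles of the other four faces. The classes form a bundle of groups $\pi_2(A_B)$ over $B$, under concatenation in $\epsilon$. Its pull-back to $E$ is denoted $\pi_2(A_B)\ltimes_BE$. The next statement is \cite[Theorem 4.15]{Br}; it is extended to higher homotopy groups in \cite{BZ}.

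\begin{thm}
For a complete connection, $\partial$ induces a homomorphism $\partial_2$ which fits into an exact sequence
$$\pi_2(A_B)\ltimes_BE\xrightarrow{\ \partial_2\ }\G(\K)\xrightarrow{\ \tilde\iota\ }\G(A_E)\xrightarrow{\ \tilde\pi\ }\G(A_B)\longrightarrow1.$$
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:product}, with $n=2$, to a homotopy of spheres. As in Lemma \ref{lem:side}, the zero square at $x$, placed over the face $t=1$, corresponds to the square $F_1\,\d\epsilon_1+F_2\,\d\epsilon_2$ in $\K_0$, evaluated at $\phi_{a^\epsilon}^{-1}(x)$. For $\epsilon_1=0,1$ we have $a=0$, hence $F_2=0$. So this square is a homotopy between the loops $c_x$ of the two spheres, and $\partial_2$ is well defined. It is a homomorphism because concatenating spheres concatenates their loops $c_x$.

The formula for $\tilde\pi$ shows that it is onto and that it kills the image of $\tilde\iota$. If $f$ is a homotopy from $a$ to a zero path, then $\Theta(a,g)=\tilde\iota\bigl(\partial(f,\t(g))\,g\bigr)$. This gives exactness at $\G(A_E)$. Finally, $\tilde\iota(g)=1_x$ means $(0,1_x)\sim(0,g)$, that is, $g=\partial(f,x)$ for a sphere $f$.
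\end{proof}

\subsection{Integrability}
We close with \cite[Theorem 4.18]{Br}. The argument is essentially Brahic's and does not rely on Theorem \ref{thm:main}. We include it because it needs neither a complete connection nor the cleanness assumed there.

View an element $v\in\ker\sharp$ as a constant $A$-path. Let $N(A)$ be the set of those $v$ that are central in their isotropy algebra and homotopic to a zero path. By \cite[Theorem 4.1]{CF}, $A$ is integrable if and only if every sequence in $N(A)$ converging to a point of the zero section is eventually zero. When $A$ is integrable, the same conclusion holds without centrality. Indeed, $v\mapsto[v]$ is then the restriction of an exponential map $A\to\G(A)$, which is injective near each point of the zero section \cite[Section 2.3]{CF}.

\begin{thm}
Consider any extension with $\K$ and $A_B$ integrable. Suppose that every sequence in $\M$ converging to a unit of $\G(\K)$ eventually consists of units. Then $A_E$ is integrable.
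\end{thm}

\begin{proof}
Let $v_m\in N(A_E)$ converge to $0_x$. The constant paths $\pi(v_m)$ are homotopic to zero and $A_B$ is integrable, so eventually $v_m\in\K$. The classes $[v_m]\in\G(\K)$ then lie in $\M$ and converge to $1_x$, so eventually they are units. Since $\K$ is integrable, eventually $v_m=0$.
\end{proof}

\appendix
\section{The topology of the Weinstein groupoid}

The following fact is part of the construction of $\G(A)$ as a leaf space \cite[Section 4.2]{CF}. We check it under our conventions.

\begin{lem}\label{lem:open}
For any Lie algebroid $A$, the map $P(A)\to\G(A)$ is open.
\end{lem}

\begin{proof}
Let $f=a\,\d t+b\,\d\epsilon$ be a homotopy from $a_0$ to $a_1$. It suffices to find a homeomorphism $T$ of $P(A)$ that preserves every homotopy class and takes $a_0$ to $a_1$, for then the saturation of an open set is open.

Extend $b$ to a compactly supported $(t,\epsilon)$-dependent section $\beta$ that vanishes at $t=0,1$. The flow of the section $\partial_\epsilon+\beta$, see \cite[Appendix A]{CF}, defines a vector bundle automorphism $\Xi$ of $TI^2\times A$ over $TI^2$, which is the identity on $T(I\times\{0\})\times A$ and sends $\partial_\epsilon$ to $\partial_\epsilon+\beta$. It preserves brackets, by the Jacobi argument of Proposition \ref{prop:product}.

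Regard a path $k$ as a square independent of $\epsilon$. Then $\Xi$ turns its graph into the graph of a square whose $\d\epsilon$-component is given by $\beta$. This square is a homotopy from $k$ to a path $T(k)$. The map $T$ is induced by the restriction of $\Xi$ to $\epsilon=1$, so it is a homeomorphism. Finally, $\Xi^{-1}$ turns $f$ into a square with zero $\d\epsilon$-component. Such a square is independent of $\epsilon$, so it is $a_0$, and $T(a_0)=a_1$.
\end{proof}

\end{document}
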